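\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{table}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\BiCay}{BiCay}
\newcommand{\mz}{\mathbb Z}
\newcommand{\G}{\Gamma}

\begin{document}
\title[$m$-graphical regular representations]{A short proof of the classification of the finite groups admitting an $m$-graphical regular representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An \emph{$m$-graphical regular representation} ($m$-GRR) of a finite group $G$ is a regular graph whose full automorphism group is a copy of $G$ acting semiregularly with $m$ vertex orbits. The cases $m=1$ and $G=1$ of the existence problem are classical. Du, Feng and Spiga settled all the others, using the classification of groups admitting a GRR together with many computer calculations. We give an elementary proof for these cases that needs neither. One construction gives a $2$-GRR for every non-cyclic group other than $\mz_2^2$ and $Q_8$, and one lemma increases the number of orbits. The exceptions are verified by hand.
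\end{abstract}

\maketitle

\section{Introduction}

Groups and graphs in this paper are finite, and graphs are simple and undirected. A graph is \emph{regular} if its vertices all have one valency. A permutation group is \emph{semiregular} if only its identity has a fixed point.

An \emph{$m$-Cayley graph} over a group $G$ is a graph $\G$ on which $G$ acts as a semiregular group of automorphisms with $m$ vertex orbits. If moreover $\G$ is regular and $\Aut(\G)=G$, then $\G$ is an \emph{$m$-graphical regular representation}, or \emph{$m$-GRR}, of $G$.

Two cases of the existence problem are much older than this terminology. A $1$-GRR is an ordinary GRR, and the groups having one were determined through the efforts of many authors, ending with Hetzel~\cite{Hetzel} and Godsil~\cite{Godsil}. An $m$-GRR of the trivial group is an asymmetric regular graph on $m$ vertices, and these were studied by Baron and Imrich~\cite{BI}. Du, Feng and Spiga~\cite[Theorem~1.1]{DFS} settled the remaining cases and obtained the following.

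\begin{theorem}\label{main}
For a finite group $G$ and an integer $m\ge1$, an $m$-$\mathrm{GRR}$ of $G$ exists if and only if the pair $(m,G)$ does not appear in Table~$\ref{tab}$.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{|c|l|}\hline
$m$&Groups\\\hline
$1$&abelian groups of exponent greater than $2$, generalized dicyclic groups,\\
&$\mz_2^2$, $\mz_2^3$, $\mz_2^4$, $D_6$, $D_8$, $D_{10}$, $\mathrm{Alt}(4)$, $Q_8\times\mz_3$, $Q_8\times\mz_4$,\\
&$\langle a,b,c\mid a^2=b^2=c^2=1,\ abc=bca=cab\rangle$,\\
&$\langle a,b\mid a^8=b^2=1,\ bab=a^5\rangle$,\\
&$\langle a,b,c\mid a^3=b^3=c^2=(ac)^2=(cb)^2=1,\ ab=ba\rangle$,\\
&$\langle a,b,c\mid a^3=b^3=c^3=1,\ ac=ca,\ bc=cb,\ b^{-1}ab=ac\rangle$\\\hline
$2$&$\mz_1$, $\mz_2$, $\mz_3$, $\mz_4$, $\mz_5$, $\mz_2^2$, $Q_8$\\\hline
$3$&$\mz_1$, $\mz_2$, $\mz_3$\\\hline
$4$&$\mz_1$, $\mz_2$\\\hline
$5,\ldots,9$&$\mz_1$\\\hline
\end{tabular}
\medskip
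\caption{The pairs $(m,G)$ with no $m$-GRR}\label{tab}
\end{table}

The proof in~\cite{DFS} for $m\ge2$ rests on the GRR classification. It converts a GRR of a non-abelian group into an $m$-GRR, treats abelian and generalized dicyclic groups according to their rank, and uses a computer for ten further groups, for many small cases and for non-existence. Later papers produce $m$-GRRs with no edge inside an orbit: see~\cite{MS} for $m=2$, where abelian groups are excluded, and~\cite{DFXY} for $m\ge3$, where small groups again require a computer.

Our purpose is to prove Theorem~\ref{main} more simply. As in~\cite{DFS}, we quote the classical cases $m=1$ and $G=1$. Here, however, no other case depends on them: for $m\ge2$ and $G\ne1$ the proof is self-contained and uses no computer.

The starting point is an idea of Babai~\cite{Babai}. He represented groups on graphs with $2|G|$ vertices, not regular in general, by letting a minimal generating set induce a path in the neighborhood of a vertex. We place such a path on both sides of the graph and delete an end edge from one of the two. We then restore regularity with edges that lie in no triangle meeting both sides. Counting triangles now separates the sides and orients the path, and the restoring edges are available for every non-cyclic group but $\mz_2^2$ and $Q_8$.

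For larger $m$ we attach a chain of Cayley graphs, as in~\cite[Definition~4.1]{DFS}. There the Cayley graph has to be chosen and checked for each family of groups. We show that essentially any Cayley graph of the right valency will do, because the original graph is recovered as the largest component formed by the edges lying in triangles. Triangles serve a similar purpose in~\cite[Section~2]{DFXY}, where the attached vertices lie in none.

Section~\ref{sec2} contains the notation and two general lemmas. Non-cyclic groups are treated in Section~\ref{sec3}. Section~\ref{sec4} deals with cyclic groups and the small exceptions, and completes the proof.

\section{Notation and Preliminaries}\label{sec2}

\subsection{Notation}
Throughout, $G$ is a group of order $n$, and $o(g)$ is the order of $g\in G$. The groups $\mz_k$, $D_k$ and $Q_8$ are cyclic, dihedral and quaternion, of the order shown in the subscript. For $X\subseteq G$ put $X^\pm:=X\cup X^{-1}$. A \emph{Cayley subset} is a set $T=T^{-1}\subseteq G\setminus\{1\}$, and the graph $\Cay(G,T)$ joins $g$ to $tg$ for $g\in G$ and $t\in T$.

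An $m$-Cayley graph has vertex set $G\times\{0,\ldots,m-1\}$, with $G$ acting by right multiplication. We abbreviate $(g,i)$ to $g_i$ and call the orbits $G_i:=G\times\{i\}$ \emph{layers}. The graph is specified by sets $T^{i,j}=(T^{j,i})^{-1}\subseteq G$ with $1\notin T^{i,i}$: the vertex $g_i$ is adjacent to $(tg)_j$ exactly when $t\in T^{i,j}$. In our constructions, $T^{i,j}$ is empty unless it or $T^{j,i}$ is mentioned. For $m=2$ the graph with $T^{0,0}=R$, $T^{1,1}=L$ and $T^{0,1}=S$ is written $\BiCay(G,R,L,S)$.

For a graph $\G$ with vertex set $V\G$, let $[\G(v)]$ be the subgraph induced on the neighbors of $v$. Let $\G^\triangle$ be the spanning subgraph formed by the edges that lie in a triangle. A group is said to \emph{fix} a layer if it fixes it setwise.

\subsection{Preliminaries}
These are the two classical results mentioned above.

\begin{prop}[\cite{Godsil,Hetzel}]\label{grr}
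The groups with no $1$-$\mathrm{GRR}$ are exactly those in the row $m=1$ of Table~$\ref{tab}$.
\end{prop}

\begin{prop}[\cite{BI}]\label{trivial}
A regular graph on $m$ vertices with trivial automorphism group exists if and only if $m=1$ or $m\ge10$.
\end{prop}

Our first lemma is a form of an observation of Nowitz and Watkins~\cite{NW}.

\begin{lem}\label{rigid}
Let $A\ge G$ be a group of automorphisms of an $m$-Cayley graph that fixes every layer, and let $v$ be a vertex. Suppose that the stabilizer $A_v$ fixes a vertex in each layer and that, for some $j$, it fixes $1_j$ and $x_j$ for all $x$ in a generating set of $G$. Then $A=G$.
\end{lem}
\begin{proof}
All vertex stabilizers have order $|A|/n$. Hence $A_v=A_{1_j}=A_{x_j}=x^{-1}A_{1_j}x$ for each generator $x$, and $G$ normalizes $A_v$. The set of fixed points of $A_v$ is therefore $G$-invariant. It meets every layer, so $A_v=1$.
\end{proof}

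The second lemma adds any number of layers.

\begin{lem}\label{extend}
Let $\Delta$ be an $\ell$-Cayley graph over $G$, with $\ell\ge2$, such that $\Delta^\triangle$ is connected and $\Aut(\Delta)$ fixes every layer. Let $M=\{\{g_i,(xg)_j\}\mid g\in G\}$ be a set of $n$ non-edges whose addition makes $\Delta$ regular of valency $k$, where $kn$ is even. Suppose that either
\begin{enumerate}
\item $i\ne j$, $k\le n+1$, and every automorphism of $\Delta$ preserving $M$ lies in $G$; or
\item $i=j$, $k\le n-1$, and $\Aut(\Delta)=G$.
\end{enumerate}
Then $G$ has an $m$-$\mathrm{GRR}$ for every $m>\ell$.
\end{lem}
\begin{proof}
The set $G\setminus\{1\}$ splits into inverse pairs and involutions, and contains an involution when $n$ is even. So there is a Cayley subset $T$ of size $k-2$. In case (2) we have $o(x)>2$, since $|M|=n$, and $k-2\le n-3$; in this case we choose $T$ disjoint from $\{x\}^\pm$.

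Add to $\Delta$ new layers $G_\ell,\ldots,G_{m-1}$, each carrying a copy of $\Cay(G,T)$, and add the paths
\[
P_g:=(g_i,\,g_\ell,\,g_{\ell+1},\ldots,g_{m-1},\,(xg)_j)\qquad(g\in G).
\]
The result is an $m$-Cayley graph $\Theta$, regular of valency $k$. Each $P_g$ is an induced path, and we call its edges \emph{links}. Let $\varphi\in\Aut(\Theta)$.

\smallskip\noindent\textsc{Claim 1:} $\varphi$ preserves $V\Delta$.

\smallskip
The links are the edges joining two of the sets $V\Delta,G_\ell,\ldots,G_{m-1}$. A triangle not contained in one of these sets would thus contain two links, meeting at a vertex $w$. If $w$ is new, both links belong to one induced path $P_g$, which is impossible. If $w\in V\Delta$, then $i=j$ and $w=g_i$ for some $g$. The other two vertices are then $g_\ell$ and $(x^{-1}g)_{m-1}$, and they are not adjacent because $x^{-1}\notin T\cup\{1\}$. So no link lies in a triangle, and $V\Delta$ is the only component of $\Theta^\triangle$ with more than $n$ vertices.~$_\blacksquare$

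\smallskip\noindent\textsc{Claim 2:} $\varphi$ permutes the paths $P_g$.

\smallskip
Call the distance from a vertex to $V\Delta$ its \emph{height}. It is constant on layers and preserved by $\varphi$. Along $P_g$ the height rises and then falls, changing at every edge except the middle one when $m-\ell$ is even. Hence all edges of $P_g^\varphi$ are links, except possibly this middle edge. Two links meeting at a new vertex lie on the same $P_h$, so we are done unless the middle edge has the form $\{h_p,(th)_p\}$ with $t\in T$.

In that event the two halves of $P_g^\varphi$ descend along $P_h$ and $P_{th}$ in the same direction. Its ends are therefore $h_i,(th)_i$ or $(xh)_j,(xth)_j$. In case (1) this is impossible, as $\Aut(\Delta)$ fixes the distinct layers $G_i$ and $G_j$. In case (2) the ends must form a pair in $M$, as $\Aut(\Delta)=G$. Then $t$ or $xtx^{-1}$ lies in $\{x\}^\pm$, contrary to the choice of $T$.~$_\blacksquare$

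\smallskip
By the two claims, $\varphi$ induces an automorphism of $\Delta$ preserving $M$, that is, an element of $G$. Multiplying by its inverse, we may assume that $\varphi$ fixes $V\Delta$ pointwise. Distinct paths $P_g$ have distinct pairs of ends, so $\varphi$ fixes each of them pointwise. Thus $\Aut(\Theta)=G$.
\end{proof}

\section{Non-cyclic groups}\label{sec3}

In this section $G$ is non-cyclic, $d\ge2$ is the least size of a generating set, and a \emph{basis} is a generating set of size $d$. No element of a basis $X$ can be expressed through the others. Hence:
\begin{equation}\tag{$*$}
\text{a word in $X$ in which some letter $x$ occurs exactly once, as $x$ or as $x^{-1}$, is not equal to $1$.}
\end{equation}
In particular, a relation of length $2$ or $3$ involves only one letter. So $|X^\pm|$ is $2d$ minus the number of involutions in $X$. Also, the number of triangles through a vertex of $\Cay(G,X^\pm)$ is the number of elements of order $3$ in $X$.

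Subscripts are needed here for group elements, so we write vertices in full as $(g,i)$.

\begin{defi}\label{def}
Let $\{s_0,s_2,\ldots,s_d\}$ be a basis, and put $s_1:=1$ and $H:=\langle s_2,\ldots,s_d\rangle$. For $1\le i\le d$ put $l_i:=s_{i-1}s_i^{-1}$ and $r_i:=s_i^{-1}s_{i-1}$. Define
\[
S:=\{s_0,\ldots,s_d\},\quad L:=\{l_1,\ldots,l_d\}^\pm,\quad R:=\{r_2,\ldots,r_d\}^\pm,\quad \Delta:=\BiCay(G,R,L,S).
\]
The element $r_1=s_0$ has been left out of $R$. We call $c\in G$ a \emph{substitute} for it if
\begin{enumerate}
\item[(a)] $G=\langle c,H\rangle$;
\item[(b)] neither $s_0c$ nor $s_0c^{-1}$ lies in $\{s_1,\ldots,s_d\}$;
\item[(c)] $o(c)=o(s_0)=2$ or $o(c)\ge o(s_0)>2$.
\end{enumerate}
Given a substitute $c$, define $\G:=\BiCay(G,R\cup\{c\}^\pm,L,S)$.
\end{defi}

The elements $l_i$ and $r_i$ are conjugate, and $H=\langle r_2,\ldots,r_d\rangle$. The sets $\{l_1,\ldots,l_d\}$, $\{r_1,\ldots,r_d\}$ and $\{c,r_2,\ldots,r_d\}$ generate $G$, so they are bases.

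\begin{lem}\label{core}
Let $\Sigma$ be either of the graphs $\Delta$ and $\G$. Then $\Aut(\Sigma)=G$ and $\Sigma^\triangle$ is connected. Moreover, $\G$ is regular of valency at most $n$.
\end{lem}
\begin{proof}
Let $0\le i<j\le d$. By $(*)$, the element $s_is_j^{-1}=l_{i+1}\cdots l_j$ lies in $L$ exactly when $j=i+1$, and $s_j^{-1}s_i=r_j\cdots r_{i+1}$ lies in $R$ exactly when $j=i+1\ge2$. Furthermore $s_j^{-1}s_i\notin\{c\}^\pm$: for $i=0$ this is (b), and for $i\ge1$ it holds because $c\notin H$. Consequently, for every $g\in G$:
\begin{enumerate}
\item[(i)] the neighbors $(s_0g,1),\ldots,(s_dg,1)$ of $(g,0)$ in $G_1$ induce a path, in this order;
\item[(ii)] among the neighbors $(s_0^{-1}g,0),\ldots,(s_d^{-1}g,0)$ of $(g,1)$ in $G_0$, the first is isolated and the others induce a path, in this order.
\end{enumerate}

Thus $dn$ triangles have exactly two vertices in $G_1$, and $(d-1)n$ have exactly two in $G_0$. Let $\tau_i$ be the number of triangles inside $G_i$ through a given vertex of $G_i$. By (c), if $c$ has order $3$ then so does $l_1=s_0$. Hence $\tau_0\le\tau_1$. A vertex of $G_0$ lies in $\tau_0+2(d-1)+d$ triangles, while a vertex of $G_1$ lies in $\tau_1+2d+(d-1)$, which is larger. So $A:=\Aut(\Sigma)$ fixes both layers.

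By (i) and (ii), the edge from $(1,0)$ to $(s_0,1)$ lies in exactly one triangle, and the edge from $(1,0)$ to $(s_d,1)$ lies in exactly two. The stabilizer $A_{(1,0)}$ therefore cannot reverse the path on $S\times\{1\}$, and fixes it pointwise. Lemma~\ref{rigid} gives $A=G$.

By (i), every edge between the layers lies in a triangle. These edges form a connected spanning subgraph, since $1\in S$ and $\langle S\rangle=G$. Hence $\Sigma^\triangle$ is connected.

Finally, (c) gives $|R\cup\{c\}^\pm|=|L|$, so $\G$ is regular, say of valency $k$. The vertices $(1,0)$ and $(s_0,1)$ have just one common neighbor. Hence $2k-1\le 2n$, and $k\le n$.
\end{proof}

\begin{lem}\label{choice}
Unless $G$ is $\mz_2^2$ or $Q_8$, the basis in Definition~$\ref{def}$ can be chosen so that a substitute exists.
\end{lem}
\begin{proof}
Take any basis $\{u,v,s_3,\ldots,s_d\}$. Two of the elements $u,v,uv$ are both involutions or both non-involutions. Call them $y$ and $c$, with $o(y)\le o(c)$, and put $s_0:=y$. Then (c) holds. Also $\{y,c,s_3,\ldots,s_d\}$ is a basis, so $yc^{\pm1}\notin\{1,s_3,\ldots,s_d\}$.

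Let $s_2$ be any word in this basis in which $y$ and $c$ each occur exactly once. Then $\{s_0,s_2,\ldots,s_d\}$ is a basis and (a) holds. For (b), we need only $s_2\notin\{yc,yc^{-1}\}$. If $d\ge3$, take $s_2:=ycs_3$. If $d=2$, we are done unless
\[
cy,\ y^{-1}c,\ y^{-1}c^{-1}\in\{yc,\,yc^{-1}\}.
\]
When $y$ and $c$ are involutions, this forces $G\cong\mz_2^2$. Otherwise $y^{-1}\ne y$, so $y^{-1}c=yc^{-1}$ and $y^{-1}c^{-1}=yc$. Thus $y^2=c^2=c^{-2}$ and $y^{-1}cy=c^{\pm1}$, whence $G$ is $Q_8$ or $\mz_4\times\mz_2$. In the last case write $G=\langle a\rangle\times\langle b\rangle$ with $o(a)=4$, and take instead $s_0:=b$, $s_2:=a$ and $c:=a^2b$.
\end{proof}

\begin{cor}\label{noncyclic}
A non-cyclic group other than $\mz_2^2$ and $Q_8$ has an $m$-$\mathrm{GRR}$ for every $m\ge2$. The group $Q_8$ has one for every $m\ge3$.
\end{cor}
\begin{proof}
Suppose that $G$ is neither $\mz_2^2$ nor $Q_8$. By Lemmas~\ref{core} and~\ref{choice}, the graph $\G$ is a $2$-GRR of valency $k\le n$. If $(k+1)n$ is even, pick $x\in G\setminus S$, which is possible as $|S|<k$. Lemma~\ref{extend}(1) then applies to $\G$ and the pairs $\{(g,0),(xg,1)\}$, with valency $k+1$. Otherwise $n$ is odd and $k$ is even, so $k\le n-1$. Lemma~\ref{extend}(2) then applies to $\Delta$ and the pairs $\{(g,0),(cg,0)\}$.

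For $Q_8$, form $\Delta$ from any basis. Adding the eight pairs $\{(g,0),(s_0g,0)\}$ makes it regular of valency $7=n-1$, and Lemma~\ref{extend}(2) applies again.
\end{proof}

\section{Cyclic groups and small groups}\label{sec4}

\subsection{Part 1: Cyclic groups of order at least $5$}
Up to relabeling, the graph in the next proof is the one used in~\cite[Section~4.1]{DFS}.

\begin{lem}\label{cyclic}
For $n\ge6$, the group $\mz_n$ has an $m$-$\mathrm{GRR}$ for every $m\ge2$. The group $\mz_5$ has one for every $m\ge3$.
\end{lem}
\begin{proof}
Let $G=\langle a\rangle$ have order $n\ge5$, let $\G:=\BiCay(G,\{a\}^\pm,\{a^2\}^\pm,\{a^{-1},1,a^2\})$ and let $A:=\Aut(\G)$. Write $u_i:=(a^i,0)$ and $v_i:=(a^i,1)$. Then
\begin{align*}
[\G(u_i)]&\text{ consists of the paths }(u_{i+1},v_i,v_{i+2})\text{ and }(u_{i-1},v_{i-1}),\\
[\G(v_i)]&\text{ consists of the paths }(u_{i+1},u_i,v_{i+2})\text{ and }(u_{i-2},v_{i-2}),
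\end{align*}
with the following extra edges when $n\le6$. For $n=6$, the second graph also has $v_{i+2}v_{i-2}$. For $n=5$, the first has $v_{i+2}v_{i-1}$, and the second has $u_{i+1}v_{i-2}$ and $u_{i-2}v_{i+2}$. In all cases $\G^\triangle=\G$ is connected.

If $n\le6$, the two neighborhoods have different numbers of edges, so $A$ fixes both layers. Let $n\ge7$. The pairs $B_i:=\{u_i,v_i\}$ are the edges lying in two triangles, so $A$ permutes them. In both neighborhoods the ends of the longer path lie in $B_{i+1}$ and $B_{i+2}$. The shorter path is $B_{i-1}$ for $u_i$ and $B_{i-2}$ for $v_i$. Some edge joins $B_{i+1}\cup B_{i+2}$ to $B_{i-1}$, but none joins it to $B_{i-2}$. So again $A$ fixes both layers.

For $n\ge6$, the description of $[\G(u_0)]$ now shows that $A_{u_0}$ fixes $v_0$ and $v_{-1}$. By Lemma~\ref{rigid}, $\G$ is a $2$-GRR.

Let $M$ be the set of pairs $\{u_i,v_{i+1}\}$. For $n=5$, an automorphism that preserves $M$ and fixes $u_0$ must fix $v_1$ and preserve the path $(v_0,v_2,v_{-1})$. It fixes this path pointwise, because $v_1$ is adjacent to $v_{-1}$ and not to $v_0$. By Lemma~\ref{rigid}, the stabilizer of $M$ in $A$ is $G$. Thus Lemma~\ref{extend}(1) applies to $\G$ and $M$, with $k=6$, for every $n\ge5$.
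\end{proof}

\subsection{Part 2: Groups of order $2$, $3$ and $4$}

\begin{lem}\label{four}
Both groups of order $4$ have an $m$-$\mathrm{GRR}$ for every $m\ge3$.
\end{lem}
\begin{proof}
Write $G=\{1,a,b,ab\}$ with $o(b)=2$. Put $s:=1$ if $G$ is cyclic, and $s:=b$ otherwise. Define a $3$-Cayley graph $\G$ of valency $5$ by
\[
T^{0,0}=\{a,ab\},\quad T^{1,1}=\{b\},\quad T^{0,1}=\{1\},\quad T^{2,0}=\{s,as\},\quad T^{2,1}=G\setminus\{1\}.
\]
If $G$ is cyclic, the edge $\{1_1,b_2\}$ lies in no triangle, while $[\G(1_0)]$ is covered by the paths $(a_0,1_2)$ and $((ab)_0,(ab)_2,1_1)$. So $G_0$ consists of the vertices all of whose edges lie in triangles. If $G$ is not cyclic, the edge $\{1_0,(ab)_0\}$ lies in no triangle, while $[\G(1_1)]$ and $[\G(1_2)]$ are the paths $(b_2,1_0,(ab)_2,b_1,a_2)$ and $(b_1,b_0,(ab)_0,(ab)_1,a_1)$. So the same property characterizes $G_1\cup G_2$.

In both cases $A:=\Aut(\G)$ fixes $G_0$. It then fixes $G_1$ and $G_2$, whose vertices have one and two neighbors in $G_0$, respectively. The stabilizer $A_{1_0}$ fixes in turn $1_1$, $b_1$ and $b_0$, and so it fixes the vertex $s_0$. It fixes $1_2$, the only non-neighbor of $1_1$ in $G_2$. Hence it fixes $(as)_0$, the other neighbor of $1_2$ in $G_0$. By Lemma~\ref{rigid}, $\G$ is a $3$-GRR.

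Let $\Delta$ be obtained by deleting the matching $M$ between $G_0$ and $G_1$. In $\Delta$, the layer $G_2$ consists of the vertices of valency $5$, and the vertices of $G_0$ and $G_1$ have two and three neighbors in it, respectively. So $\Aut(\Delta)$ fixes every layer. The triangles $\{g_2,(sg)_0,(asg)_0\}$ and $\{g_2,(ag)_1,(abg)_1\}$ cover all vertices and connect $g_2$ to $(ag)_2$ and to $(bg)_2$. So $\Delta^\triangle$ is connected, and Lemma~\ref{extend}(1) applies with $k=5$.
\end{proof}

\begin{lem}\label{twothree}
The group $\mz_2$ has an $m$-$\mathrm{GRR}$ for every $m\ge5$, and $\mz_3$ has one for every $m\ge4$.
\end{lem}
\begin{proof}
Let $G=\langle a\rangle$ have order $2$ or $3$. For $m\ge5$, let $A$ be the automorphism group of the graph of valency $n+1$ given by
\[
T^{0,1}=T^{1,2}=\cdots=T^{m-1,0}=\{1\},\quad T^{0,2}=G\setminus\{a\},\quad T^{1,3}=T^{i,i}=G\setminus\{1\}\quad(i\ge4).
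\]
The layers $G_i$ with $i\ge4$ are joined to the others only by matchings. The only triples of mutually joined layers are $G_0,G_1,G_2$ and $G_1,G_2,G_3$, and $g_1$ is not adjacent to $g_3$. The triangles are therefore the sets $\{g_0,g_1,g_2\}$ and, if $n=3$, the layers $G_i$ with $i\ge4$.

We recognize the layers one after another. The layer $G_3$ consists of the vertices that lie in no triangle but have at least two neighbors that do. The sets $\{g_0,g_1,g_2\}$ are the only triangles in which exactly two vertices, namely $g_1$ and $g_2$, have a neighbor in $G_3$. So $A$ fixes $G_3$, $G_0$ and $G_1\cup G_2$. Among the remaining vertices, those adjacent to $G_3$ form $G_4$, and continuing in this way $A$ fixes $G_4,\ldots,G_{m-1}$. Hence $A$ permutes the paths $(g_3,g_4,\ldots,g_{m-1},g_0)$. The only vertex of $G_1\cup G_2$ adjacent to both ends of this path is $g_2$. So $A$ fixes every layer.

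Now $A_{1_0}$ fixes $1_1,\ldots,1_{m-1}$, and also $a_2$, the only non-neighbor of $1_0$ in $G_2$. By Lemma~\ref{rigid}, $A=G$.

For $n=3$ and $m=4$, let $A$ be the automorphism group of the graph of valency $5$ given by
\[
T^{0,0}=T^{1,3}=G\setminus\{1\},\quad T^{0,1}=G\setminus\{a\},\quad T^{0,2}=T^{1,2}=\{1\},\quad T^{2,3}=G.
\]
The triangles are $G_0$ and the sets $\{g_0,(ag)_0,g_1\}$, $\{g_0,g_1,g_2\}$ and $\{g_1,g_2,h_3\}$ with $h\ne g$. So a vertex of $G_0$, $G_1$, $G_2$, $G_3$ lies in $4$, $4$, $3$, $2$ triangles, respectively. Since $G_1$ is joined to $G_3$ and $G_0$ is not, $A$ fixes every layer. Then $A_{1_0}$ fixes $1_2$, $1_1$, $1_3$ and $a_1$, and Lemma~\ref{rigid} gives $A=G$.
\end{proof}

\subsection{Part 3: Groups admitting no $m$-GRR}
In this part $G$ is abelian or $Q_8$, so its Cayley subsets are invariant under conjugation. For fixed $j$ and $t$, we may therefore \emph{relabel} the layer $G_j$ by $g_j\mapsto(tg)_j$. This commutes with the action of $G$, leaves $T^{j,j}$ unchanged, and replaces $T^{i,j}$ by $tT^{i,j}$ for $i\ne j$. In each case below we take a regular $m$-Cayley graph and find an automorphism outside $G$.

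\begin{lem}\label{nocyclic}
There is no $2$-$\mathrm{GRR}$ of $\mz_n$ for $2\le n\le5$, no $3$-$\mathrm{GRR}$ of $\mz_2$ or $\mz_3$, and no $4$-$\mathrm{GRR}$ of $\mz_2$.
\end{lem}
\begin{proof}
Let $m=2$ and $n\in\{4,5\}$. Either $S:=T^{0,1}$ or its complement has at most two elements, so $S=tS^{-1}$ for some $t\in G$. Then $g_0\mapsto(g^{-1})_0$, $g_1\mapsto(tg^{-1})_1$ is a non-identity automorphism fixing $1_0$.

Let $m,n\in\{2,3\}$. There are only two Cayley subsets. We may assume $T^{0,0}=T^{1,1}$, by regularity if $m=2$ and by renumbering the layers if $m=3$. If $m=3$, regularity then gives $|T^{2,0}|=|T^{2,1}|$. Subsets of $G$ of equal size are translates of one another, so after relabeling $G_0$ and $G_1$ these two sets are equal and inverse-closed. Now $g_0\mapsto(g^{-1})_1$, $g_1\mapsto(g^{-1})_0$, extended by $g_2\mapsto(g^{-1})_2$ if $m=3$, is an automorphism.

Let $m=4$ and $n=2$. Passing to the complement, we may assume that the valency is at most $3$. A regular graph of valency at most $2$ on eight vertices has more than two automorphisms, so let the valency be $3$. Form a graph $B$ on $\{0,1,2,3\}$ by joining $i\ne j$ when $|T^{i,j}|=1$, and label this edge with the element of $T^{i,j}$. If $B$ is disconnected, the involution of $G$ applied to the layers of just one component is an automorphism.

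So let $B$ be connected. Counting neighbors, $T^{i,i}\ne\emptyset$ exactly when $i$ has valency $2$ in $B$, and the pairs $\{i,j\}$ with $T^{i,j}=G$ partition the leaves of $B$. Thus $B$ has no leaves or two, and is a path, a $4$-cycle, $\mathbf K_4$ minus an edge, or $\mathbf K_4$. Every automorphism $\sigma$ of $B$ preserves the numbers $|T^{i,j}|$. If $\sigma$ also preserves the product of the labels around each cycle, it lifts to an automorphism $g_i\mapsto(t^{(i)}g)_{i^\sigma}$, the elements $t^{(i)}\in G$ being determined along a spanning tree.

It remains to find such a $\sigma\ne1$. For the path and the $4$-cycle, take a reflection. In the other two graphs the triangles generate the cycle space. For $\mathbf K_4$ minus an edge, transpose the vertices of valency $3$, which fixes both triangles. In $\mathbf K_4$, two triangles have the same product, and the transposition interchanging them fixes the other two.
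\end{proof}

\begin{lem}\label{noQ}
Neither $\mz_2^2$ nor $Q_8$ has a $2$-$\mathrm{GRR}$.
\end{lem}
\begin{proof}
Consider $\BiCay(G,R,L,S)$ with $|R|=|L|$. If $\alpha\in\Aut(G)$ satisfies
\begin{equation}\tag{$**$}
R^\alpha=L,\qquad L^\alpha=R,\qquad S^\alpha=S^{-1},
\end{equation}
then $g_0\mapsto(g^\alpha)_1$, $g_1\mapsto(g^\alpha)_0$ is an automorphism. To find $\alpha$, note that any two subsets of the same size in a set of three elements, equal or not, are interchanged by a transposition.

Let $G=\mz_2^2$. If $|S|$ is even, then $zS=S$ for some $z\ne1$, and $g_0\mapsto g_0$, $g_1\mapsto(zg)_1$ is an automorphism. If $|S|$ is odd, relabel so that $S$ is $\{1\}$ or $G\setminus\{1\}$. Then a transposition of two involutions satisfies $(**)$.

Let $G=Q_8=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$ and put $U:=\{s\in S\mid -s\notin S\}$. The relabelings $g_0\mapsto(vg)_0$, $g_1\mapsto(ug)_1$ form a group of order $64$, and replace $S$ by $uSv^{-1}$.

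Suppose $|U|\le2$. Relabel so that $U$ lies in a subgroup $H$ of order $4$. Outside $H$, each of $R$, $L$ and $S$ is closed under negation. So negating the vertices of $H\times\{0,1\}$ and fixing the rest is an automorphism.

Suppose $|U|=3$. Relabel so that $U$ avoids $\pm1$. The maps $S\mapsto\pm uSu^{-1}$ realize all sign changes of $\mathbf i,\mathbf j,\mathbf k$. So we may assume that $S$ is $\{\mathbf i,\mathbf j,\mathbf k\}$ or $\{\pm1,\mathbf i,\mathbf j,\mathbf k\}$. The automorphism $(\mathbf i,\mathbf j,\mathbf k)\mapsto(-\mathbf j,-\mathbf i,-\mathbf k)$ and its two cyclic analogues map $S$ to $S^{-1}$, and they induce the three transpositions of the pairs $\pm\mathbf i,\pm\mathbf j,\pm\mathbf k$. As $|R|=|L|$, the sets $R$ and $L$ contain equally many of these pairs, and $-1$ lies in both or in neither. So one of the three automorphisms satisfies $(**)$.

Suppose $|U|=4$. Then $S$ is one of the $16$ transversals of $\{\pm1\}$. The $64$ relabelings permute these transversals, so at least four fix $S$ and are automorphisms. Only the two with $u=v=\pm1$ lie in $G$.
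\end{proof}

\subsection{Proof of Theorem~\ref{main}}
\begin{proof}
Propositions~\ref{grr} and~\ref{trivial} are the cases $m=1$ and $G=1$. Let $m\ge2$ and $G\ne1$. If $(m,G)$ is not in Table~\ref{tab}, an $m$-GRR is supplied by Corollary~\ref{noncyclic} or by one of Lemmas~\ref{cyclic}, \ref{four} and~\ref{twothree}. If $(m,G)$ is in the table, Lemmas~\ref{nocyclic} and~\ref{noQ} show that none exists.
\end{proof}

\end{document}
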